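\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MZ}{\mathrm{M}\mathbb{Z}}
\newcommand{\mo}[1]{\mathcal{M}_{0,#1}}
\newcommand{\mob}[1]{\overline{\mathcal{M}}_{0,#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\geqs}{\geqslant}
\newcommand{\leqs}{\leqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DMT}{DMT}
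\DeclareMathOperator{\SH}{SH}

\title[Beilinson-Soul\'e vanishing by Mayer-Vietoris]
{Beilinson-Soul\'e vanishing for $\mathcal M_{0,n}$ by Mayer-Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of I.~Soud\`eres: over
$\Spec(\Z)$ and with integral coefficients, the moduli space $\mo{n}$ has a
mixed Tate motive and satisfies Beilinson-Soul\'e vanishing.

One Mayer-Vietoris triangle, for a covering of the affine line by two open
subsets, splits this motive into an explicit sum of objects $\Z(i)[i]$. The
argument uses no compactification, blow-up, orientation or Gysin triangle.
The same splitting holds in the stable motivic homotopy category of any base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sou}, I.~Soud\`eres studies the moduli spaces $\mo{n}$ of smooth
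$n$-pointed curves of genus $0$ in M.~Spitzweck's category of integral motives
over $\Spec(\Z)$. His main theorem (Theorem 3.8 in the first arXiv version)
says that their motives are mixed Tate and have the Beilinson-Soul\'e
vanishing property. This is what he needs in order to attach a fundamental
group to the Tate motives over each $\mo{n}$, and then to define a motivic
Grothendieck-Teichm\"uller group.

His proof starts from the compactification $\mob{n}$, whose motive is obtained
from S.~Keel's sequence of blow-ups \cite{Keel}. The boundary is then removed
by a double induction with Gysin triangles. Over a perfect field there is a
shorter way, because $\mo{n}$ is the complement of a hyperplane arrangement.
A.~Chatzistamatiou \cite[Proposition 1.1]{Cha} showed that the motive of any
such complement is a sum of objects $\Z(i)[i]$. His proof also goes through
Gysin triangles, hence through the purity theorem.

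We show that open coverings are enough. The space $\mo{n+1}$ is the affine
line over $\mo{n}$ with $n-1$ disjoint sections removed. Disjoint closed
subsets have complements which cover, and the complement of a single section
is a copy of $\Gm$. The Mayer-Vietoris triangle then gives
\[
M(\mo{n+1})\simeq M(\mo{n})\oplus\bigl(M(\mo{n})(1)[1]\bigr)^{\oplus(n-1)}.
\]
This determines the motive and reduces the vanishing to the case of
$\mo{3}=\Spec(\Z)$. That case is classical. As in \cite{Sou}, it rests on the
theorems of Borel and of Rost and Voevodsky, and we deduce it from them below.

The fibration used here is the one of E.~Fadell and L.~Neuwirth \cite{FN}, and
the induction is modelled on V.~I.~Arnold's computation of the cohomology of
the pure braid group \cite{Arn}. Applying Mayer-Vietoris to a punctured line is
also a familiar idea. Our contribution is the observation that together they
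prove the whole theorem over $\Z$.

The text is divided into three further sections.
\begin{itemize}
\item Section \ref{sec:review} lists the three formal properties of motives
  that we use, and treats the base $\Spec(\Z)$.
\item Section \ref{sec:moduli} proves the main result, Theorem
  \ref{thm:main}. The vanishing for $\mob{n}$ comes afterwards, as a
  corollary.
\item Section \ref{sec:comparison} compares the argument with the earlier
  ones.
\end{itemize}

\section{Short review of motives over the integers}\label{sec:review}

\subsection{Mixed motives and their formal properties}

Let $S=\Spec(\Z)$. Smooth $S$-schemes are assumed separated and of finite
type. Let $\SH(S)$ be the stable motivic homotopy category, $\MZ$ the motivic
Eilenberg-MacLane spectrum of M.~Spitzweck \cite{Spi}, and $\DM(S)$ the
homotopy category of $\MZ$-modules. A smooth $S$-scheme $X$ has a motive
$M(X)=\Sigma^\infty X_+\otimes\MZ$, and $M(X\times_S Y)=M(X)\otimes M(Y)$. The
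unit object is $\Z(0)=M(S)$, and the invertible object $\Z(1)[2]$ is the
reduced motive of $(\p^1,\infty)$. The category $\DMT(S)$ of mixed Tate
motives is the full triangulated subcategory generated by the $\Z(p)$,
$p\in\Z$. We write
\[
\HH^k(X,p)=\Hom_{\DM(S)}(M(X),\Z(p)[k])
=\Hom_{\SH(S)}(\Sigma^\infty X_+,\MZ(p)[k]).
\]

For smooth $S$-schemes $B$ and $X$, the following properties come directly
from the construction of the motivic homotopy category \cite{MV}.
\begin{itemize}
\item[(M1)] The projection induces an isomorphism $M(\A^1_B)\simeq M(B)$.
\item[(M2)] An open covering $X=U\cup V$ gives a distinguished triangle
\[
M(U\cap V)\lra M(U)\oplus M(V)\lra M(X)\lra M(U\cap V)[1]
\]
whose second arrow is induced by the two inclusions.
\item[(M3)] One has $M(B\times\Gm)\simeq M(B)(1)[1]\oplus M(B)$, the second
  component being induced by the projection to $B$.
\end{itemize}
In (M3) the splitting is given by the point $1$ of $\Gm$. The reduced motive
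of $(\Gm,1)$ is $\Z(1)[1]$ because $(\p^1,\infty)\simeq S^1\wedge(\Gm,1)$.

\subsection{The vanishing property and the case of the base}

\begin{defn}
A smooth $S$-scheme $X$ has the \emph{Beilinson-Soul\'e vanishing property} if
\begin{equation}\label{BS}
\HH^k(X,p)=0\qquad\text{whenever }k\leqs0\text{ and }(k,p)\neq(0,0).
\tag{BS}
\end{equation}
\end{defn}

This includes the range required in \cite{Sou}, which is $p\geqs0$, $k<0$
together with $p>0$, $k=0$. We allow negative weights for convenience.

For $X=S$, property \eqref{BS} follows from the published results below. For a
field $F$, we write $\HH^k(F,p)$ for the motivic cohomology of $\Spec(F)$, and
$\HH^k(F,\Z/q(p))$ for its version with coefficients modulo a prime $q$.
\begin{enumerate}
\item[(a)] The groups $\HH^k(S,p)$ are those defined by Bloch's cycle
  complexes \cite[\S7]{Spi}. Like those of a field, they are zero for $p<0$.
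  M.~Levine's localization theorem \cite[Theorem 1.7]{LevLoc} (see also
  \cite[\S3]{Gei}), taken in the limit over the non-empty open subsets of $S$,
  gives exact sequences
\[
\bigoplus_{\ell\text{ prime}}\HH^{k-2}(\F_\ell,p-1)\lra\HH^k(S,p)\lra
\HH^k(\Q,p).
\]
\item[(b)] The group $\HH^k(F,p)\otimes\Q$ is the part of Adams weight $p$ of
  $K_{2p-k}(F)\otimes\Q$ \cite{Blo,LevChow}. For $m>0$, the group
  $K_m(\F_\ell)$ is finite \cite{Qui}, while $K_m(\Q)\otimes\Q$ is zero for
  $m$ even and purely of weight $(m+1)/2$ for $m$ odd (see \cite{Bor} and
  \cite[\S\S1.1, 1.6]{DG}).
\item[(c)] Let $p\geqs0$ and $j<p$. If $q$ is invertible in $F$, then
  $\HH^j(F,\Z/q(p))$ is the Galois cohomology group
  $\HH^j(F,\mu_q^{\otimes p})$ \cite{SV,Voe}. If $q$ is the characteristic of
  $F$, then $\HH^j(F,\Z/q(p))=0$ \cite[Theorem 8.3]{GL}.
\end{enumerate}

The deduction is standard; compare \cite[Lemma 24]{Kahn} and \cite[\S2]{Sou}.

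\begin{prop}\label{prop:base}
The scheme $\Spec(\Z)$ has property \eqref{BS}.
\end{prop}

\begin{proof}
By (a), it suffices to show that $\HH^k(F,p)=0$ when $F$ is $\Q$ or $\F_\ell$,
$k\leqs0\leqs p$ and $(k,p)\neq(0,0)$. Since $2p-k>0$ and $k\neq1$, this group
is torsion by (b). For every prime $q$ there is an exact sequence
\[
\HH^{k-1}(F,\Z/q(p))\lra\HH^k(F,p)\xrightarrow{\ q\ }\HH^k(F,p).
\]
Its first term is zero by (c), because $k-1<0$. So the group is also torsion
free, and it vanishes.
\end{proof}

\section{Geometry of the spaces \texorpdfstring{$\mo{n}$}{M(0,n)}}
\label{sec:moduli}

\subsection{On forgetting a marked point}\label{subsec:forget}

For a regular function $a$ on a scheme $B$, let $\Gamma_a\subset\A^1_B$ be its
graph. It is the closed subscheme $t=a$, where $t$ is the coordinate of
$\A^1$. If $a-a'$ is invertible on $B$, then $\Gamma_a$ and $\Gamma_{a'}$ are
disjoint.

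Let $n\geqs3$. Placing the first three marked points at $\infty$, $0$ and $1$
gives the usual description
\[
\mo{n}=\Spec\Z[t_1,\dots,t_{n-3}]
\Bigl[\frac1{t_i},\ \frac1{t_i-1},\ \frac1{t_i-t_j}\ (i\neq j)\Bigr].
\]
Hence $\mo{3}=S$, and $\mo{n+1}$ is the complement in $\A^1_{\mo{n}}$ of the
graphs of the $n-1$ functions
\[
0,\ 1,\ t_1,\ \dots,\ t_{n-3}.
\]
The difference of any two of these functions is invertible on $\mo{n}$, so
their graphs are pairwise disjoint.

\subsection{The motive of \texorpdfstring{$\mo{n}$}{M(0,n)}}

Define integers $b_{n,i}\geqs0$ by
\[
\sum_{i}b_{n,i}\,x^i=\prod_{j=2}^{n-2}(1+jx),
\]
the empty product for $n=3$ being $1$.

\begin{thm}\label{thm:main}
For every $n\geqs3$ there is an isomorphism in $\DM(S)$
\begin{equation}\label{eq:split}
M(\mo{n})\simeq\bigoplus_{i=0}^{n-3}\bigl(\Z(i)[i]\bigr)^{\oplus b_{n,i}}.
\end{equation}
The motive $M(\mo{n})$ belongs to $\DMT(S)$, and $\mo{n}$ has property
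\eqref{BS}.
\end{thm}

We derive it from a statement about any family of punctured lines.

\begin{prop}\label{prop:line}
Let $B$ be a smooth $S$-scheme, and let $a_1,\dots,a_r$ be regular functions
on $B$ with pairwise disjoint graphs. Then
\[
M\bigl(\A^1_B\sm(\Gamma_{a_1}\cup\dots\cup\Gamma_{a_r})\bigr)\simeq
M(B)\oplus\bigl(M(B)(1)[1]\bigr)^{\oplus r}.
\]
\end{prop}

\begin{proof}
The case $r=0$ is (M1). For $r\geqs1$, put
\[
U=\A^1_B\sm(\Gamma_{a_1}\cup\dots\cup\Gamma_{a_{r-1}}),\qquad
V=\A^1_B\sm\Gamma_{a_r}.
\]
The scheme in the statement is $U\cap V$. As the graphs are disjoint,
$U\cup V=\A^1_B$. The function $t-a_r$ identifies $V$ with $B\times\Gm$ over
$B$. By (M1) and (M3), the triangle (M2) therefore reads
\[
M(U\cap V)\lra\bigl(M(U)\oplus M(B)(1)[1]\bigr)\oplus M(B)
\xrightarrow{\ (g,\,\mathrm{id})\ }M(B)\xrightarrow{\ +1\ }
\]
for some morphism $g$. The arrow $(g,\mathrm{id})$ has a section, so the
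triangle splits and $M(U\cap V)$ is the kernel of this arrow. That kernel is
the graph of $-g$, whence
\[
M(U\cap V)\simeq M(U)\oplus M(B)(1)[1].
\]
We conclude by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{subsec:forget}, Proposition \ref{prop:line} applies with
$B=\mo{n}$ and $r=n-1$. It gives
\[
M(\mo{n+1})\simeq M(\mo{n})\oplus\bigl(M(\mo{n})(1)[1]\bigr)^{\oplus(n-1)}.
\]
Since $M(\mo{3})=\Z(0)$ and $b_{n+1,i}=b_{n,i}+(n-1)b_{n,i-1}$, formula
\eqref{eq:split} follows by induction on $n$. In particular $M(\mo{n})$ is
mixed Tate. Applying $\Hom(-,\Z(p)[k])$ to \eqref{eq:split}, we get
\begin{equation}\label{eq:coh}
\HH^k(\mo{n},p)\simeq\bigoplus_{i=0}^{n-3}\HH^{k-i}(S,p-i)^{\oplus b_{n,i}}.
\end{equation}
Suppose that $k\leqs0$ and $(k,p)\neq(0,0)$. Each pair $(k-i,p-i)$ satisfies
the same conditions: it equals $(k,p)$ if $i=0$, and $k-i<0$ otherwise. So
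every summand of \eqref{eq:coh} vanishes by Proposition \ref{prop:base}.
\end{proof}

\begin{rem}\label{rem:main}\leavevmode
\begin{itemize}
\item Taking tensor products in \eqref{eq:split}, the motive of
  $\mo{n_1}\times\dots\times\mo{n_s}$ is again a finite sum of objects
  $\Z(i)[i]$ with $i\geqs0$. These products, which also occur in the tower of
  \cite{Sou}, are therefore mixed Tate and satisfy \eqref{BS}.
\item The proof of \eqref{eq:split} uses only (M1)--(M3). These hold for
  $X\mapsto\Sigma^\infty X_+$ over any noetherian base $T$ of finite
  dimension, if $(1)[1]$ is read as the smash product with $(\Gm,1)$. Thus in
  $\SH(T)$ the spectrum $\Sigma^\infty(\mo{n}\times T)_+$ is a sum of spheres,
  with $b_{n,i}$ copies of $\Sigma^\infty\Gm^{\wedge i}$.
\item The splitting does not come from a point of $\mo{n}$. For $n\geqs4$
  there is no $\Z$-point, since there is no $\F_2$-point. We only use the
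  section $t=a_r+1$ of the larger open set $V$, and this section is allowed to
  meet the other graphs.
\end{itemize}
\end{rem}

\subsection{The motives of the compactifications}

This subsection is a complement, and Theorem \ref{thm:main} does not depend on
it. The smooth $S$-scheme $\mob{n}$ has a finite stratification by the dual
tree of the stable curve. Each stratum is a product of spaces $\mo{m}$, and its
closure is obtained by adding strata of larger codimension \cite{Knu}.

\begin{coro}
Let $W$ be an open union of strata of $\mob{n}$, for instance $\mob{n}$ itself.
Then $M(W)$ is mixed Tate and $W$ has property \eqref{BS}.
\end{coro}

\begin{proof}
We use induction on the number of strata in $W$, the empty case being trivial.
Let $Z\subset W$ be a stratum of maximal codimension $c$. It is smooth over $S$
and closed in $W$. As $\MZ$ is oriented \cite{Spi}, there is a Gysin triangle
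\cite[Definition 4.6]{Deg}
\[
M(W\sm Z)\lra M(W)\lra M(Z)(c)[2c]\xrightarrow{\ +1\ }
\]
and hence an exact sequence
\[
\HH^{k-2c}(Z,p-c)\lra\HH^k(W,p)\lra\HH^k(W\sm Z,p).
\]
Both claims follow from the induction hypothesis for $W\sm Z$ and from the
first point of Remark \ref{rem:main} for $Z$.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}

Every proof of the theorem must contain Proposition \ref{prop:base}, which is
its case $n=3$. We claim no simplification of this arithmetic input. The proofs
differ in how they pass from $\Spec(\Z)$ to $\mo{n}$.

\subsection{The proof by compactification}

In \cite{Sou} this passage uses the construction of $\mob{n}$, the structure of
its boundary and S.~Keel's theorem. On the motivic side it uses the orientation
of $\MZ$, the projective bundle formula, the blow-up formula and the Gysin
triangle. Proposition \ref{prop:line} replaces all of these. It also gives
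more, since \eqref{eq:split} identifies the motive and \eqref{eq:coh} expresses
all its cohomology groups in terms of those of $\Spec(\Z)$.

\subsection{The proof by deletion and restriction}

The closest earlier result is \cite[Proposition 1.1]{Cha}, which already gives
the shape of \eqref{eq:split} over a perfect field. There the hyperplanes are
removed one at a time. A Gysin triangle relates the complement of an
arrangement to the complements of its deletion and of its restriction. The
triangle splits because $\Hom(\Z(a)[a],\Z(b)[b+1])=0$ for $a,b\geqs0$, a fact
proved with the cancellation theorem. G.~Horel and M.~Palmer \cite[\S3.3]{HP}
use a similar induction, again based on purity, to show that ordered
configuration spaces of smooth mixed Tate varieties over a number field are
mixed Tate. Decompositions of arrangement complements in finer theories are
studied in \cite{Peng} and \cite[\S4.3]{DDO}.

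Over a field, that method applies to all arrangements, whereas ours needs a
tower of punctured lines. It can also be adapted to $\mo{n}$ over $\Z$. One
then needs the purity theorem over $\Z$, and an induction over a larger family
of arrangements, stable under deletion and restriction. In the proof of Theorem
\ref{thm:main}, every motive that occurs is that of an open subset of an affine
space, and all triangles come from open coverings. Purity is not used, there
are no restricted arrangements, and each triangle splits because one of its
components is an identity map.

\end{document}
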